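\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Scal}{\mathcal S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{td}

\begin{document}
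\title[Elliptic genera of cusp singularities]{Elliptic genera of cusp singularities and Hilbert--Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the elliptic genus to varieties with cusp singularities of any dimension. These singularities are strictly log canonical, and the formula of Borisov and Libgober has a pole there. We show that each cusp contributes a modular form that does not depend on the toroidal resolution, and that dual cusps contribute the same form. Its constant term is the Todd defect of the cusp plus a zeta value. For a Hilbert modular cusp it is the diagonal restriction of an Eisenstein series of weight one. This is an elliptic version of Hirzebruch's conjecture on the defects of cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The work of Hirzebruch and of Borisov--Libgober}
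A characteristic number of a compactified Hilbert modular variety is the sum of a multiple of the volume and of a \emph{defect} at each cusp. Hirzebruch \cite{Hir73} conjectured that the defect of the signature is a value of a Shimizu $L$-function, and proved it for surfaces. The general case is due to Atiyah--Donnelly--Singer \cite{ADS} and M\"uller \cite{Mul}. For the more general cusps of Tsuchihashi \cite{Tsu}, the defect of the Todd genus was related to zeta values by Ogata, Satake and Ishida \cite{Oga,SO,Ish}.

The signature and the Todd genus are both read off from the term $q^0$ of the elliptic genus. For $\tau\in\HH$ and $q=e^{2\pi i\tau}$, let
\[
\theta(x)=(e^{x/2}-e^{-x/2})\prod_{j\ge1}\frac{(1-q^je^x)(1-q^je^{-x})}{(1-q^j)^2},
\]
and
\[
Q_w(x)=\frac{x\,\theta(x-w)}{\theta(x)\theta(-w)}=1+\sum_{j\ge1}f_j(w)x^j .
\]
Let $Y\to X$ be a log resolution of a projective variety of dimension $n$. Suppose that the exceptional divisors have classes $e_i$ and log discrepancies $a_i$, and let $y_1,\dots,y_n$ be the Chern roots of the logarithmic tangent bundle. When all the $a_i$ are positive, Borisov and Libgober \cite{BL03} prove that
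\begin{equation}\label{BL}
\Ell(X)=\theta(-w)^n\int_Y\prod_{j=1}^nQ_w(y_j)\prod_iQ_{a_iw}(e_i)
\end{equation}
does not depend on $Y$. This leaves the problem of singularities that are not log terminal. Following work of Veys \cite{Vey} on stringy invariants, Waelder \cite{Wae} treated normal surfaces without strictly log canonical singularities. At a cusp every $a_i$ is zero, and $Q_{a_iw}$ has a pole.

In this paper we solve the problem for cusps of every dimension, and we compute the resulting defect to all orders in $q$. Other strictly log canonical singularities, such as cones over Calabi--Yau manifolds, are not treated.

\subsection{Cusp singularities}\label{intro:cusps}
Let $N$ be a lattice of rank $n\ge2$ with dual $M$. A \emph{cusp} is a pair $(C,\Gamma)$, where $C\subset N_\R$ is an open convex cone whose closure contains no line, and $\Gamma\subset\SL(N)$ acts freely and cocompactly on $C/\R_{>0}$. By \cite{Tsu}, adding one point to $(N_\R+iC)/(N\rtimes\Gamma)$ gives a normal isolated singularity. We regard the pair as part of the data of the singularity. The dual cone $C^*\subset M_\R$ gives the \emph{dual cusp} $(C^*,\Gamma)$. The cone need not be homogeneous.

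A toroidal resolution is given by a $\Gamma$-invariant regular fan $\Sigma$ with support $C\cup\{0\}$ and finitely many orbits of cones. The \emph{Todd defect} is
\[
\chi_\infty(C,\Gamma)=\int\prod_i\frac{e_i}{1-e^{-e_i}},
\]
where we integrate the part of degree $n$. Let $\alpha\colon C\to\R_{>0}$ be smooth, $\Gamma$-invariant and homogeneous of degree one. Let $\xi$ be a $\Gamma$-invariant character of $N$ with $\xi^\ell=1$ for some $\ell\ge1$. As in \cite{Oga}, we consider the zeta function
\[
\zeta_C(\xi,s)=\sum_{v\in\Gamma\backslash(C\cap N)}\xi(v)\alpha(v)^{-s}.
\]

Finally, choose a continuous $\Gamma$-equivariant family of positive definite symmetric maps $H(p)\colon M_\R\to N_\R$, homogeneous of degree one in $p\in C$. For $(v,m)\in N\times M$ with $\langle m,v\rangle>0$, let $I_C(v,m)\in\Z$ be the number of solutions of
\[
H(p)\,m=v,
\]
counted with signs and modulo the stabilizer of $(v,m)$. It does not depend on $H$; see Section~\ref{sec:I}.

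\subsection{The elliptic defect}
Write $\xi(u)=e^{w_u}$ for the primitive generator $u$ of a ray of $\Sigma$, and let $D_u$ be the corresponding divisor. We perturb $w_u$ by a linear form $\lambda\in M_\C$ and define the \emph{elliptic defect}
\[
\Phi_{C,\xi}(\tau)=\int\fp\prod_uQ_{w_u-\lambda(u)}(D_u).
\]
Here $\fp$ is a finite part at $\lambda=0$, which we construct from $\alpha$ in Section~\ref{sec:fp}. The precise definition is \eqref{def}. If $\xi(u)\ne1$ for every $u$, then there is no pole and $\fp$ is the value at $\lambda=0$. We write $\Phi_C$ when $\xi=1$, which is the case needed for \eqref{BL}.

\begin{thm}\label{thmA}
The elliptic defect depends neither on $\Sigma$ nor on $\alpha$. It is a holomorphic modular form of weight $n$ for $\Gamma_1(\ell)$, with Fourier expansion
\[
\Phi_{C,\xi}(\tau)=\chi_\infty(C,\Gamma)+\zeta_C(\xi,0)+\sum_{\substack{(v,m)\in\Gamma\backslash(N\times M)\\ \langle m,v\rangle>0}}I_C(v,m)\,\xi(v)\,q^{\langle m,v\rangle}.
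\]
\end{thm}

\begin{cor}\label{corB}
Dual cusps have the same elliptic defect: $\Phi_C=\Phi_{C^*}$. This form vanishes if $n=2$ or $n$ is odd. If $n\in\{4,6,8,10,14\}$, then
\[
\chi_\infty(C,\Gamma)+\zeta_C(1,0)=-\frac{B_n}{2n}\sum_{\substack{(v,m)\in\Gamma\backslash(N\times M)\\ \langle m,v\rangle=1}}I_C(v,m),
\]
where $B_n$ is the Bernoulli number.
\end{cor}

\begin{rmk}
For a finite complete fan with $\xi(u)\neq1$ on all rays, the same integral is a toric modular form in the sense of Borisov and Gunnells \cite{BG}; see also \cite{BL00}. The loci $\{H : Hm=v\}$ are the special cycles used by Branchereau \cite{Bra}, who shows that their intersection numbers with a cycle of a locally symmetric space of $\SL_n$ are the coefficients of a modular form of weight $n$. Up to orientation conventions, Theorem~\ref{thmA} identifies the elliptic defect with that theta lift, evaluated on the cycle $\Gamma\backslash C/\R_{>0}$. We prove the modularity of $\Phi_{C,\xi}$ directly.
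\end{rmk}

\subsection{Varieties with cusps}
Let $X$ be a compact normal complex space of dimension $n$ that is smooth outside finitely many cusps $(C_c,\Gamma_c)$. Let $Y$ be a toroidal resolution whose exceptional divisor $E$ has simple normal crossings, and let $y_j$ be the Chern roots of $T_Y(-\log E)$. We set
\[
\Ell(X)=\theta(-w)^n\Big(\int_Y\prod_{j=1}^nQ_w(y_j)+\sum_c\Phi_{C_c}(\tau)\Big).
\]
For $\ell\ge2$, let $\varphi_\ell$ be Hirzebruch's elliptic genus of level $\ell$ \cite{Hir88}, with characteristic series $Q_{2\pi i/\ell}$.

\begin{thm}\label{thmC}
\begin{enumerate}
\item The function $\Ell(X)$ does not depend on $Y$. If $c_1(K_Y+E)=0$ in $H^2(Y;\Q)$, then it is a weak Jacobi form of weight $0$ and index $n/2$.
\item Suppose that $c_1(Y)$ is divisible by $\ell$ in a neighbourhood of $E$. Then each cusp has a unique character $\xi_c$ that equals $e^{2\pi i/\ell}$ on all ray generators, and
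\[
\varphi_\ell(Y)=\int_Y\prod_{j=1}^nQ_{2\pi i/\ell}(y_j)+\sum_c\Phi_{C_c,\xi_c}(\tau).
\]
\end{enumerate}
\end{thm}

No regularization enters the second statement. Together with Theorem~\ref{thmA}, it computes the ordinary elliptic genus of the manifold $Y$.

\subsection{The case of Hilbert modular varieties}
Let $F$ be a totally real field of degree $n$, let $N\subset F$ be a full lattice, and let $M$ be its dual for the trace form. Let $C$ be the totally positive cone, and let $\Gamma$ be a subgroup of finite index in the totally positive units that preserves $N$ and $\xi$. The Shimizu $L$-function is
\[
L_N(\xi,s)=\sum_{v\in\Gamma\backslash(N\smallsetminus0)}\xi(v)\sgn(\Nm v)\,|\Nm v|^{-s}.
\]
Hecke's Eisenstein series of parallel weight one has the expansion
\begin{equation}\label{hecke}
\Ecal_{N,\xi}(\tau_1,\dots,\tau_n)=\frac{L_N(\xi,0)+L_M(1,0)}{2^n}
+\sum_{\substack{(v,m)\in\Gamma\backslash(N\times M)\\ mv\gg0}}\xi(v)\sgn(\Nm v)\,e^{2\pi i\sum_jm_jv_j\tau_j}.
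\end{equation}

\begin{thm}\label{thmD}
The elliptic defect of a Hilbert modular cusp is
\[
\Phi_{C,\xi}(\tau)=\Ecal_{N,\xi}(\tau,\dots,\tau).
\]
Let $X^\circ$ be the quotient of $\HH^n$ by a torsion-free subgroup of finite index in $\mathrm{PSL}_2(\Ocal_F)$, with Euler number $e(X^\circ)$ and Baily--Borel compactification $X$. Then
\[
\Ell(X)=\theta(-w)^n\Big(e(X^\circ)f_1(w)^n+\sum_c\Ecal_{N_c,1}(\tau,\dots,\tau)\Big).
\]
Under the hypothesis of Theorem~\ref{thmC}(2), we also have
\[
\varphi_\ell(Y)=e(X^\circ)f_1(2\pi i/\ell)^n+\sum_c\Ecal_{N_c,\xi_c}(\tau,\dots,\tau).
\]
\end{thm}

The constant term recovers the known formula $\chi_\infty=2^{-n}L_M(1,0)$, which is the Todd genus form of Hirzebruch's conjecture. We will also see that $\Phi_C$ is nonzero for a cusp attached to $\Q(\sqrt2,\sqrt3)$.

\begin{rmk}
These diagonal restrictions are periods of the Eisenstein cocycles of Bergeron--Charollois--Garc\'ia \cite{BCG20,BCG23} and of the lift in \cite{Bra}. In those works the values on modular symbols are products of weight one Eisenstein series. The terms $\prod_uf_1(w_u)$ that the maximal cones contribute to $\Phi_{C,\xi}$ are products of this kind.
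\end{rmk}

\section{Cones and finite parts}\label{sec:fp}

We fix a cusp $(C,\Gamma)$ and a function $\alpha$ as in Section~\ref{intro:cusps}. Such a function exists by a partition of unity on the compact manifold $\Gamma\backslash C/\R_{>0}$, and so does $H$.

\subsection{The finite part}
Let $\Acal$ be the algebra of germs at $0\in M_\C$ of meromorphic functions of the form
\begin{equation}\label{germ}
f(\lambda)=\frac{h(\lambda)}{\lambda(u_1)\cdots\lambda(u_r)},\qquad r\ge1,\quad u_1,\dots,u_r\in C,
\end{equation}
with $h$ holomorphic. A polynomial $P$ on $M_\C$ gives a differential operator $P(-\partial)$ on $N_\R$, by the rule $\lambda(u)\mapsto-\partial_u$. Let $h_j$ be the homogeneous part of $h$ of degree $j$. Let $\Delta_r$ be the simplex $\{t\in\R_{\ge0}^r:\sum t_i=1\}$, with the measure $dt=dt_1\cdots dt_{r-1}$. We define
\begin{equation}\label{fp}
\fp(f)=-\int_{\Delta_r}\big(h_r(-\partial)\log\alpha\big)(t_1u_1+\dots+t_ru_r)\,dt .
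\end{equation}

\begin{prop}\label{prop:fp}
Formula \eqref{fp} defines a $\Gamma$-invariant linear form on $\Acal$. It depends only on the homogeneous part of $f$ of degree zero, and $\fp(f)=f(0)$ if $f$ is holomorphic.
\end{prop}

\begin{proof}
Two presentations \eqref{germ} of $f$ become equal when each is expanded by the denominator of the other. So it is enough to check that \eqref{fp} is unchanged when we multiply the numerator and the denominator by $\lambda(u)$, for $u\in C$.

The function $g=h_r(-\partial)\log\alpha$ is homogeneous of degree $-r$. The new integrand is $-\partial_ug$, of degree $-r-1$. We parametrize $\Delta_{r+1}$ by $(t,y)/(1+y)$ with $t\in\Delta_r$ and $y>0$. The Jacobian is $(1+y)^{-r-1}$, so the new integral is
\[
\int_{\Delta_r}\int_0^\infty(-\partial_ug)\Big(\sum t_iu_i+yu\Big)\,dy\,dt=\int_{\Delta_r}g\Big(\sum t_iu_i\Big)\,dt .
\]
Hence $\fp$ is well defined. It is linear because we can use a common denominator, and it is invariant because $\alpha$ is. If $f$ is holomorphic, we write $f=f\lambda(u)/\lambda(u)$ and use Euler's identity $(\partial_u\log\alpha)(u)=1$.
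\end{proof}

\begin{rmk}
If we put a linear form $\lambda_0$ in place of $\alpha$, then \eqref{fp} is the value at $\lambda_0$ of the part of $f$ of degree zero. For a Hilbert modular cusp one can take an embedding of $F$ for $\lambda_0$, as in the formulas of Shintani \cite{Shi} and Sczech \cite{Scz}. In general $\Gamma$ preserves no line in $M_\R$, and \eqref{fp} replaces that evaluation.
\end{rmk}

\subsection{Zeta values}
We extend $\alpha$ to a $\Gamma$-invariant function on $N$ by setting $\alpha(v)=1$ for $v\notin C$. The next proof is the Euler--Maclaurin argument of Zagier \cite{Zag77} and Ogata \cite{Oga}.

\begin{prop}\label{prop:zeta}
Let $v_0\in N$ and $u_1,\dots,u_r\in N\cap C$, with $r\ge0$. For $b\in\Z_{\ge0}^r$ put $v_b=v_0+\sum b_iu_i$. The series $Z(s)=\sum_b\xi(v_b)\alpha(v_b)^{-s}$ converges absolutely for $\Re s>r$ and continues meromorphically to $\Re s>-1$. It is regular at $s=0$, and
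\[
Z(0)=\fp\left(\frac{\xi(v_0)e^{-\lambda(v_0)}}{\prod_i\big(1-\xi(u_i)e^{-\lambda(u_i)}\big)}\right).
\]
\end{prop}

\begin{proof}
After splitting the sum according to $b$ modulo $\ell$, we may assume that $\xi=1$. The case $r=0$ is clear. Removing the terms with $b_1=0$ replaces $v_0$ by $v_0+u_1$ on both sides. By induction on $r$ we may therefore assume that $v_0\in C$.

Let $K\subset C\cup\{0\}$ be the closed cone spanned by $v_0$ and the $u_i$. On $K$, the derivatives of $\alpha^{-s}$ of order $j\ge1$ are $O(|s|\,|v|^{-\Re s-j})$, locally uniformly in $s$. Let $P$ be a polynomial, let $\mu$ be a finite measure with compact support in $K$, and let $T$ be the Taylor polynomial of degree $r$ of $P(\lambda)\int e^{-\lambda(y)}d\mu(y)$. For $v\in K$ bounded away from $0$, Taylor's formula gives
\begin{equation}\label{taylor}
\int\big(P(-\partial)\alpha^{-s}\big)(v+y)\,d\mu(y)=\big(T(-\partial)\alpha^{-s}\big)(v)+O\big(|s|\,|v|^{-\Re s-r-1}\big).
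\end{equation}
Call a function of $s$ \emph{negligible} if it is holomorphic for $\Re s>-1$ and vanishes at $0$. The error term in \eqref{taylor} is negligible after summation or integration over $r$ variables.

Put $B(\lambda)=\prod_i\lambda(u_i)/(1-e^{-\lambda(u_i)})$, and let $P$ be its Taylor polynomial of degree $r$. First let $\mu$ be the image of the Lebesgue measure on $[0,1]^r$ under $t\mapsto\sum t_iu_i$. Then $T=1$. Summing \eqref{taylor} over the $v_b$ shows that, up to a negligible function,
\[
Z(s)=\int_{\R_{\ge0}^r}\big(P(-\partial)\alpha^{-s}\big)\Big(v_0+\sum t_iu_i\Big)\,dt_1\cdots dt_r .
\]
The region $\sum t_i\le1$ contributes an entire function, with value $1/r!$ at $s=0$. In the region $\sum t_i\ge1$ we apply \eqref{taylor} with $\mu$ the Dirac mass at $v_0$, and then integrate radially. With $h=e^{-\lambda(v_0)}B$, this region contributes
\[
\sum_{j=0}^r\frac1{s+j-r}\int_{\Delta_r}\big(h_j(-\partial)\alpha^{-s}\big)\Big(\sum t_iu_i\Big)\,dt,
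\]
up to a negligible function. At $s=0$ the term $j=0$ equals $-1/r!$, and the terms with $0<j<r$ vanish. The term $j=r$ tends to \eqref{fp}.
\end{proof}

\section{The elliptic defect}

\subsection{Definition}
Let $\widetilde Y$ be the toric variety of $\Sigma$, which is smooth and locally of finite type. We write $u\in\rho$ if $u$ is the primitive generator of a ray of the cone $\rho$. For $\rho\ne0$, the stratum $D_\rho=\bigcap_{u\in\rho}D_u$ is a smooth compact toric variety, because $\rho\smallsetminus0$ lies in the open cone $C$. The group $\Gamma$ acts freely on the nonzero cones.

We consider monomials $D^\kappa=\prod_uD_u^{\kappa_u}$, and we declare a monomial to be zero unless its support spans a cone of $\Sigma$. If $|\kappa|=\sum\kappa_u$ equals $n$, the monomial has an intersection number $(D^\kappa)\in\Z$ on $\widetilde Y$. Let $\Scal$ be the algebra of $\Gamma$-invariant formal sums $S=\sum_\kappa c_\kappa(\lambda)D^\kappa$ with $c_\kappa\in\Acal$. By Proposition~\ref{prop:fp}, the finite sum
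\[
\int\fp S\coloneqq\sum_{\substack{\kappa\bmod\Gamma\\|\kappa|=n}}(D^\kappa)\,\fp(c_\kappa)
\]
is well defined. For fixed $\tau$, the germs $f_j(w_u-\lambda(u))$ lie in $\Acal$. We define
\begin{equation}\label{def}
\Phi_{C,\xi}(\tau)=\int\fp\prod_uQ_{w_u-\lambda(u)}(D_u)
=\sum_{\substack{\kappa\bmod\Gamma\\|\kappa|=n}}(D^\kappa)\,\fp\Big(\prod_{\kappa_u>0}f_{\kappa_u}(w_u-\lambda(u))\Big).
\end{equation}
In this notation $\chi_\infty=\int\fp\prod_u\td(D_u)$, where $\td(x)=x/(1-e^{-x})$.

\subsection{Modularity}
Let $\Lambda=\sum_u\lambda(u)D_u\in\Scal$.

\begin{lem}\label{lem:principal}
For every $S\in\Scal$ we have $\int\fp(\Lambda S)=0$.
\end{lem}

\begin{proof}
The integral is a sum over the orbits of pairs $(\kappa,u)$ with $|\kappa|=n-1$. Since $n\ge2$, the group acts freely on these $\kappa$. Hence it equals
\[
\sum_{\substack{\kappa\bmod\Gamma\\|\kappa|=n-1}}\fp\Big(c_\kappa(\lambda)\sum_u\lambda(u)\,(D_uD^\kappa)\Big).
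\]
The inner sum is linear in $\lambda$. For $\lambda\in M$ it is the degree of a principal divisor on a compact one-cycle, so it vanishes identically.
\end{proof}

\begin{prop}\label{prop:modular}
The function $\Phi_{C,\xi}$ is a holomorphic modular form of weight $n$ for $\Gamma_1(\ell)$.
\end{prop}

\begin{proof}
Let $G_2=-\frac1{24}+\sum_{k\ge1}\sigma_1(k)q^k$. For $w\in\frac{2\pi i}\ell\Z$, let $\sigma_w(x)$ be the multiple of $e^{G_2x^2}\theta(x-w)$ whose leading Taylor coefficient is $1$. The function $\sigma_0$ is the Weierstrass function of the lattice $2\pi i(\Z+\tau\Z)$. If $w\notin2\pi i\Z$, then $(\log\sigma_w)'(0)$ is an Eisenstein series of weight one for $\Gamma_1(\ell)$, and $(\log\sigma_w)''(x)=-\wp(x-w)$. So in all cases the $j$-th Taylor coefficient after the leading one is a modular form of weight $j$ for $\Gamma_1(\ell)$; see \cite{BG}. We have
\[
Q_{w-y}(x)=e^{-2G_2xy}\,Q^*_w(x,y),\qquad Q^*_w(x,y)=\frac{x\,\sigma_w(x+y)}{\sigma_0(x)\sigma_w(y)},
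\]
and the coefficient of $x^iy^j$ in $Q^*_w$ is modular of weight $i+j$. Thus
\[
\prod_uQ_{w_u-\lambda(u)}(D_u)=e^{-2G_2\Lambda}\prod_uQ^*_{w_u}(D_u,\lambda(u)).
\]
By Lemma~\ref{lem:principal}, the exponential can be dropped under $\int\fp$. The terms that contribute have degree $n$ in the $D_u$ and degree $0$ in $\lambda$. There are finitely many of them modulo $\Gamma$, and their coefficients are modular of weight $n$.
\end{proof}

\section{The Fourier coefficients}

In this section $k$ is a positive integer, and $(v,m)\in N\times M$ satisfies $\langle m,v\rangle=k$. We denote its stabilizer by $\Gamma_{v,m}$. Implied constants may depend on $k$, $\Sigma$ and $H$.

\subsection{Intersection numbers}\label{sec:I}
Fix an orientation of $N_\R$. The map $p\mapsto H(p)m-v$ is a section of the oriented flat bundle with fiber $N_\R$ over the oriented $n$-manifold $\Gamma_{v,m}\backslash C$.

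\begin{lem}\label{lem:finite}
The zero set of this section is compact. For fixed $k$, it is empty for all but finitely many orbits of pairs $(v,m)$.
\end{lem}

\begin{proof}
After translating $(p,v,m)$ by $\Gamma$, we may assume that $p$ lies in one of finitely many closed cones of $\Sigma$. There, all eigenvalues of $H(p)$ are comparable to $|p|$. At a zero we get $k\asymp|p|\,|m|^2$ and $|v|\asymp|p|\,|m|$, hence $|v|\,|m|\asymp k$. So only finitely many pairs occur, and $|p|$ is bounded above and below.
\end{proof}

We define $I_C(v,m)$ as the algebraic number of zeros of the section. Any two choices of $H$ are joined by a segment, along which Lemma~\ref{lem:finite} holds uniformly. Hence $I_C(v,m)$ does not depend on $H$.

\subsection{Local indices}
Let $\Psi_m\colon C\to N_\R$ be the continuous map that is linear on each cone of $\Sigma$ and satisfies
\[
\Psi_m(u)=\big(\langle m,u\rangle+\half\big)u
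\]
for every ray generator $u$. It is injective on each cone. If $v$ has a preimage in the relative interior of a cone $\rho\ne0$, let $\iota_\rho(v,m)$ be the local degree of $\Psi_m$ at that point. Otherwise put $\iota_\rho(v,m)=0$.

For integers $a,b$ we set
\[
c(a,b)=\begin{cases}1&\text{if }a\ge0\text{ and }b>0,\\-1&\text{if }a<0\text{ and }b<0,\\0&\text{otherwise.}\end{cases}
\]
For a maximal cone $\sigma$, let $(u^*_\sigma)_{u\in\sigma}$ be the dual basis of $M$. Choose $x\in N_\R$ with $\langle u^*_\sigma,x\rangle\ne0$ for all maximal $\sigma\supset\rho$ and all $u\in\sigma$. Summing over these $\sigma$, we put
\[
d_\rho(m)=\sum_{\sigma\supset\rho}\ \prod_{u\in\sigma,\ u\notin\rho}\frac{\sgn(\langle m,u\rangle+\half)+\sgn\langle u^*_\sigma,x\rangle}2 .
\]

\begin{lem}\label{lem:local}
\begin{enumerate}
\item If $v=\sum_{u\in\rho}b_uu$, then
\[
\iota_\rho(v,m)=d_\rho(m)\prod_{u\in\rho}c(\langle m,u\rangle,b_u).
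\]
If $v$ is not in the span of $\rho$, then $\iota_\rho(v,m)=0$.
\item For any integers $(a_u)_{u\in\rho}$ we have
\[
\chi\Big(D_\rho,\Ocal\Big(-\sum_{u\in\rho}a_uD_u\Big)\Big)=\sum_{\substack{m\in M\\\langle m,u\rangle=a_u\ (u\in\rho)}}d_\rho(m),
\]
and only finitely many terms are nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vector $v$ has a preimage in the relative interior of $\rho$ exactly when it lies in the span of $\rho$ and all the $c(\langle m,u\rangle,b_u)$ are nonzero. These numbers then equal $\sgn(\langle m,u\rangle+\half)$. We count the nearby preimages of $v+\eta x$ for small $\eta>0$. There is one in $\sigma\supset\rho$ if and only if $\langle u_\sigma^*,x\rangle$ has the sign of $\langle m,u\rangle+\half$ for every ray $u$ of $\sigma$ outside $\rho$. It lies in the interior of $\sigma$, and its sign is $\prod_{u\in\sigma}\sgn(\langle m,u\rangle+\half)$.

(2) By the localization formula \cite{Bri}, the equivariant Euler characteristic, which is a Laurent polynomial, equals
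\[
\sum_{\sigma\supset\rho}\ \prod_{u\in\rho}e^{a_uu^*_\sigma}\prod_{u\in\sigma,\ u\notin\rho}\frac1{1-e^{u^*_\sigma}}.
\]
As in Lawrence's decomposition \cite{Law}, we expand all the fractions in the direction given by $x$. A fraction becomes $\sum_{a\ge0}e^{au^*_\sigma}$ if $\langle u_\sigma^*,x\rangle>0$, and $-\sum_{a<0}e^{au^*_\sigma}$ otherwise. The coefficient of $e^m$ is then $d_\rho(m)$.
\end{proof}

\subsection{Riemann--Roch}

\begin{prop}\label{prop:RR}
The constant term of $\Phi_{C,\xi}$ is $\chi_\infty+\zeta_C(\xi,0)$. The coefficient of $q^k$ is the value at $s=0$ of the continuation of
\begin{equation}\label{Zk}
Z_k(s)=\sum_{\substack{\rho\bmod\Gamma\\\rho\ne0}}\ \sum_{\langle m,v\rangle=k}\iota_\rho(v,m)\,\xi(v)\,\alpha(v)^{-s}.
\end{equation}
This series converges absolutely for $\Re s>n$.
\end{prop}

\begin{proof}
Kronecker's expansion \cite{Zag91} is
\begin{equation}\label{kronecker}
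\frac{Q_w(x)}x=\frac1{1-e^{-x}}+\frac{e^w}{1-e^w}+\sum_{a,b\ge1}\big(e^{-ax+bw}-e^{ax-bw}\big)q^{ab}.
\end{equation}
It can be written $Q_w(x)=\td(x)\big(1+(1-e^{-x})g(x,w)\big)$, where
\[
g(x,w)=\sum_{a,b\in\Z}c(a,b)\,e^{-ax+bw}q^{ab}.
\]
Here and below, the geometric series with $a=0$ stands for its sum, which is a rational function of $e^w$. Expanding the product over the rays gives
\[
\prod_uQ_{w_u-\lambda(u)}(D_u)=\sum_{\rho\in\Sigma}\ \prod_{u\notin\rho}\td(D_u)\prod_{u\in\rho}D_u\,g(D_u,w_u-\lambda(u)).
\]
The cone $\rho=0$ contributes $\chi_\infty$. Since $\fp$ is invariant and $\Gamma$ acts freely on the other cones, we can group the remaining terms by the orbit of $\rho$. The class $\prod_{u\notin\rho}\td(D_u)$ restricts to the Todd class of $D_\rho$. So the Riemann--Roch theorem shows that the orbit of $\rho$ contributes
\[
\fp\sum_{a,b}\ \prod_{u\in\rho}c(a_u,b_u)\cdot\chi\Big(D_\rho,\Ocal\Big(-\sum a_uD_u\Big)\Big)\,\xi(v)e^{-\lambda(v)}\,q^{\sum a_ub_u},
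\]
where $v=\sum_{u\in\rho}b_uu$. The form $\fp$ involves only finitely many Taylor coefficients, so we may apply it to each power of $q$ separately.

For $q^0$ we must have $a=0$. Then $\chi(D_\rho,\Ocal)=1$, and $v$ runs over the lattice points in the relative interior of $\rho$. Proposition~\ref{prop:zeta} gives the constant term.

For $q^k$, each $u$ satisfies either $1\le|a_u|,|b_u|\le k$, or $a_u=0$ with $b_u\ge1$ arbitrary. We insert Lemma~\ref{lem:local}(2), which leaves finitely many $m$ for each $a$. By Lemma~\ref{lem:local}(1), the coefficient of $q^k$ becomes
\[
\fp\sum_{\langle m,v\rangle=k}\iota_\rho(v,m)\,\xi(v)e^{-\lambda(v)} .
\]
This is a finite linear combination of the geometric series in Proposition~\ref{prop:zeta}, and that proposition finishes the proof.
\end{proof}

\subsection{Summing the local indices}
By absolute convergence we can rearrange \eqref{Zk} as
\begin{equation}\label{Zk2}
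Z_k(s)=\sum_{\substack{(v,m)\bmod\Gamma\\\langle m,v\rangle=k}}\xi(v)\alpha(v)^{-s}\sum_{\rho\bmod\Gamma_{v,m}}\iota_\rho(v,m).
\end{equation}
In particular, each inner sum has finitely many nonzero terms. We compute it by a homotopy. Diaz y Diaz and Friedman \cite{DF} use degree theory in a similar way to construct signed fundamental domains.

\begin{prop}\label{prop:degree}
We have $\sum_{\rho\bmod\Gamma_{v,m}}\iota_\rho(v,m)=I_C(v,m)$.
\end{prop}

\begin{proof}
For $0\le t\le1$, consider the section
\[
S_t(p)=(1-t)\Psi_m(p)+tH(p)m-v
\]
over $\Gamma_{v,m}\backslash C$. We claim that the zeros of all the $S_t$ with $t>0$ lie in one compact set.

We translate a zero $p$ by $\Gamma$ into one of finitely many closed maximal cones $\sigma$. This replaces $(v,m)$ by a pair $(v',m')$ in the same orbit. We must show that only finitely many pairs occur, and that $|p|$ is bounded above and below. Write $p=\sum_{u\in\sigma}p_uu$ and put
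\[
a_u=\langle m',u\rangle,\qquad b_u=\langle u^*_\sigma,v'\rangle,\qquad y=tH(p)m' .
\]
The equation of a zero is
\begin{equation}\label{zero}
b_u=(1-t)\,p_u\,(a_u+\half)+\langle u^*_\sigma,y\rangle\qquad(u\in\sigma).
\end{equation}
Multiplying by $a_u$ and summing gives
\[
k=(1-t)\sum_up_u\,a_u(a_u+\half)+\langle m',y\rangle .
\]
Every term on the right is nonnegative, because the $a_u$ are integers. Moreover $\langle m',y\rangle\gg t|p|\,|m'|^2\gg|y|\,|m'|$. It follows that
\begin{equation}\label{bounds}
t|p|\ll1,\qquad|y|\ll\frac1{|m'|},\qquad(1-t)\,p_u\,|a_u+\half|\le\frac k{|a_u|}\quad\text{if }a_u\ne0 .
\end{equation}

By \eqref{zero} and \eqref{bounds}, the $b_u$ are bounded below. So $v'$ lies at bounded distance from $\sigma$. The long vectors in such a neighbourhood of $\sigma$ belong to $C$, and $\alpha$ tends to infinity on them. Since $\alpha(v')=\alpha(v)$, only finitely many $v'$ occur. Now \eqref{zero} bounds $(1-t)|p|$, so $|p|$ is bounded above.

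Suppose that $|m'|\to\infty$ along a sequence of zeros with $t>0$. After passing to a subsequence, $\sigma$ and $v'$ are fixed, and each $a_u$ is either constant or tends to infinity in absolute value. Let $J\ne\emptyset$ be the set of rays of the second kind. For $u\in J$ the right side of \eqref{zero} tends to zero by \eqref{bounds}, so $b_u=0$. We multiply \eqref{zero} by $a_u$ and sum over $J$ only. With $m_J=\sum_{u\in J}a_uu^*_\sigma=m'+O(1)$, we get
\[
0=(1-t)\sum_{u\in J}p_u\,a_u(a_u+\half)+t\,\langle m_J,H(p)m'\rangle .
\]
The first term is nonnegative. The second is at least $t|p|\,(c|m'|^2-O(|m'|))$ for some $c>0$, and so it is eventually positive. This is a contradiction. Hence only finitely many $m'$ occur. Finally $|p|$ is bounded below, because $v'\ne0$. This proves the claim.

The zeros of $S_0$ form a closed discrete set, and their indices are the $\iota_\rho(v,m)$. Choose a relatively compact open set $W\subset\Gamma_{v,m}\backslash C$ that contains the compact set of the claim and the finitely many zeros of $S_0$ of nonzero index, and whose boundary contains no zero of $S_0$. Then no $S_t$ vanishes on $\partial W$. So $S_0$ and $S_1$ have the same total index in $W$.
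\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:degree} and Lemma~\ref{lem:finite}, the series \eqref{Zk2} is a finite sum. Its value at $s=0$ is $\sum I_C(v,m)\xi(v)$. With Propositions~\ref{prop:modular} and~\ref{prop:RR}, this gives the modularity and the Fourier expansion. The coefficients of $q^k$ for $k>0$ depend neither on $\Sigma$ nor on $\alpha$. The same then holds for the constant term, since a constant modular form of positive weight is zero.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Corollary~\ref{corB}]
Let $\phi(p)=\int_{C^*}e^{-\lambda(p)}d\lambda$. By Vinberg \cite{Vin}, the map $p\mapsto p^*=-d\log\phi(p)$ is a diffeomorphism from $C$ onto $C^*$, and its derivative is negative definite. It is $\Gamma$-equivariant and homogeneous of degree $-1$. Hence $H^*(p^*)=H(p)^{-1}$ is an admissible choice for the dual cusp, and
\[
H^*(p^*)v-m=-H(p)^{-1}\big(H(p)m-v\big).
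\]
We give $M_\R$ the dual orientation. Each of the maps $p\mapsto p^*$ and $-H(p)^{-1}$ multiplies the orientation by $(-1)^n$. Therefore $I_{C^*}(m,v)=I_C(v,m)$. By Theorem~\ref{thmA}, the difference $\Phi_C-\Phi_{C^*}$ is a constant modular form of weight $n$, so it vanishes.

There are no nonzero modular forms of level one and of weight $2$ or odd weight. In the five listed weights the space is spanned by the Eisenstein series $-\frac{B_n}{2n}+q+\cdots$.
\end{proof}

\section{Compact varieties}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) Two toroidal resolutions are dominated by a third, given by a common invariant regular subdivision of the fans. The logarithmic tangent bundle pulls back under a subdivision, so $\int_Y\prod Q_w(y_j)$ does not depend on $Y$. The same holds for the defects by Theorem~\ref{thmA}.

Suppose that $\sum y_j=0$. By the transformation laws of $\theta$, the function
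\[
\int_Y\prod_j\frac{y_j\,\theta(y_j-w)}{\theta(y_j)}
\]
is a weak Jacobi form of weight $0$ and index $n/2$. The computation is the one for a Calabi--Yau manifold \cite{BL00}, which uses only this relation between the $n$ Chern roots. Since $\theta$ has weight $-1$ and index $1/2$, each $\theta(-w)^n\Phi_{C_c}(\tau)$ is a Jacobi form of the same type.

(2) Let $U$ be a standard neighbourhood of the exceptional divisor of one cusp. The fundamental group of $U\smallsetminus E$ is $N\rtimes\Gamma$, and the meridian around the image of $D_u$ is $u\in N$. Since $\Gamma\subset\SL(N)$, the invariant volume form of the torus trivializes $K_Y+E$ on $U$. So the class of $E$ vanishes in $H^2(U;\Z/\ell)$. The exact sequence
\[
H^1(U\smallsetminus E;\Z/\ell)\longrightarrow\bigoplus_iH^0(E_i;\Z/\ell)\longrightarrow H^2(U;\Z/\ell)
\]
gives a homomorphism $N\rtimes\Gamma\to\Z/\ell$ that sends every $u$ to $1$. Its restriction to $N$ defines the invariant character $\xi_c$. This character is unique because the $u$ generate $N$.

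In $K$-theory we have $T_Y=T_Y(-\log E)+\sum_i(\Ocal(E_i)-\Ocal)$. With $w=2\pi i/\ell$, this gives
\[
\varphi_\ell(Y)=\int_Y\prod_jQ_w(y_j)\prod_iQ_w(e_i).
\]
The bundle $T_Y(-\log E)$ is trivial on each $E_i$, so the mixed terms vanish. The terms that involve only the $e_i$ split into a sum over the cusps. The contribution of a cusp is the sum \eqref{def} for $\xi_c$, evaluated at $\lambda=0$. There is no pole, so it equals $\Phi_{C_c,\xi_c}$ by Proposition~\ref{prop:fp}.
\end{proof}

\section{The Hilbert modular case}

We identify $N_\R$ and $M_\R$ with $\R^n$ by the embeddings of $F$, so that $C=\R_{>0}^n$ and $\langle m,v\rangle=\Tr(mv)$.

\subsection{Eisenstein series}
We use the following classical theorem \cite{Hec,Klo}. The series
\[
\frac{\operatorname{vol}(N_\R/N)}{(-2\pi i)^n}\sum_{(v,v')\in\Gamma\backslash(N^2\smallsetminus0)}\ \xi(v)\prod_{j=1}^n\frac1{(v_j\tau_j+v'_j)\,|v_j\tau_j+v'_j|^{2s}}
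\]
continues analytically to $s=0$, and its value there is the holomorphic function \eqref{hecke}. In particular, the diagonal restriction of $\Ecal_{N,\xi}$ is a modular form of weight $n$ for $\Gamma_1(\ell)$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
We take $H(p)=(\Nm p)^{-1/n}\operatorname{diag}(p_1^2,\dots,p_n^2)$. In logarithmic coordinates, the map from $p$ to the diagonal of $H(p)$ is linear with eigenvalues $2,\dots,2,1$. So it is an orientation-preserving diffeomorphism of $C$. The stabilizers $\Gamma_{v,m}$ are trivial. Hence
\[
I_C(v,m)=\begin{cases}\sgn(\Nm m)=\sgn(\Nm v)&\text{if }mv\gg0,\\0&\text{otherwise.}\end{cases}
\]
By Theorem~\ref{thmA} and \eqref{hecke}, the difference $\Phi_{C,\xi}(\tau)-\Ecal_{N,\xi}(\tau,\dots,\tau)$ is constant. It is also modular of weight $n$, so it is zero.

By Mumford's proportionality theorem \cite{Mum}, the Chern numbers of $T_Y(-\log E)$ are proportional to those of $(\mathbb P^1)^n$. The top Chern number is $e(X^\circ)$, so the factor is $e(X^\circ)/2^n$. The genus of $\mathbb P^1$ for the series $Q_w$ is $2f_1(w)$. Therefore
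\[
\int_Y\prod_jQ_w(y_j)=e(X^\circ)f_1(w)^n,
\]
and the two global formulas follow from the definition of $\Ell(X)$ and Theorem~\ref{thmC}.
\end{proof}

\subsection{The constant term}
As in Siegel's method \cite{Sie}, the constant terms were compared through the other Fourier coefficients. This gives a proof of the following known result that does not use eta invariants.

\begin{cor}
For a Hilbert modular cusp we have $\chi_\infty=2^{-n}L_M(1,0)$.
\end{cor}

\begin{proof}
Take $\alpha=\Nm^{1/n}$. Then $\zeta_C(1,ns)$ is the average, over the $2^n$ sign characters $\eta$, of the series $\sum_v\eta(v)|\Nm v|^{-s}$. By the functional equation these series vanish at $s=0$, except possibly for $\eta=\sgn\Nm$. So $\zeta_C(1,0)=2^{-n}L_N(1,0)$. We now compare the constant terms in Theorem~\ref{thmD}.
\end{proof}

\subsection{The full Hilbert modular group}
The cusps of $\SL_2(\Ocal_F)$ are indexed by the ideal classes $[\mathfrak a]$. They have $N=\mathfrak a^{-2}$ and $\Gamma=(\Ocal_F^\times)^2$. Let $\mathfrak d$ be the different. Let $\mathcal X$ be the set of quadratic characters $\psi$ of the narrow class group such that $\psi((v))=\sgn\Nm v$. These correspond to the CM extensions of $F$ that are unramified at all finite primes.

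\begin{cor}
The sum of the elliptic defects of the cusps of $\SL_2(\Ocal_F)$ is
\[
\sum_{\psi\in\mathcal X}\Big((1+\psi(\mathfrak d))\,L(0,\psi)+2^n\sum_{\substack{\nu\in\mathfrak d^{-1}\\\nu\gg0}}\ \sum_{\mathfrak b\mid\nu\mathfrak d}\psi(\mathfrak b)\,q^{\Tr\nu}\Big).
\]
It is nonzero for $F=\Q(\sqrt2,\sqrt3)$.
\end{cor}

\begin{proof}
If some unit has norm $-1$, then \eqref{hecke} vanishes and $\mathcal X$ is empty. Suppose that there is no such unit. In \eqref{hecke} we put $\nu=mv$ and $\mathfrak b=v\mathfrak a^2$. For given $\mathfrak a$, the pair $(\nu,\mathfrak b)$ comes from $2^n$ orbits if $\mathfrak b\mathfrak a^{-2}$ is principal, and from none otherwise. By the orthogonality of characters,
\[
\sum_{[\mathfrak a]\,:\ \mathfrak b\mathfrak a^{-2}=(v)}\sgn\Nm v=\sum_{\psi\in\mathcal X}\psi(\mathfrak b).
\]
This gives the nonconstant terms. The same identity, applied to $v\mathfrak a^2$ and to $m\mathfrak a^{-2}$, gives the two parts of the constant term.

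By the class number formula, every $L(0,\psi)$ is positive. For $F=\Q(\sqrt2,\sqrt3)$ the set $\mathcal X$ contains the character of $\Q(\zeta_{24})/F$. The ring $\Ocal_F$ is generated by $\zeta_{24}+\zeta_{24}^{-1}$, so $\mathfrak d$ has a generator whose norm is the discriminant of $F$. Hence $\psi(\mathfrak d)=1$, and the constant term is positive.
\end{proof}

\subsection{An example}
Let $N=\Z[\sqrt3]$, and let $\Gamma$ be generated by $2+\sqrt3$. The rays $u_i=(2+\sqrt3)^i$ satisfy $u_{i-1}+u_{i+1}=4u_i$, so $D_{u_i}^2=-4$. The character $\xi(a+b\sqrt3)=(-1)^{a+b}$ equals $-1$ on every ray. By \eqref{def} and \eqref{kronecker},
\[
\Phi_{C,\xi}=f_1(\pi i)^2-4f_2(\pi i)=-\tfrac13-8q+\cdots.
\]
On the other side of Theorem~\ref{thmA} we have $\chi_\infty=-\frac1{12}$ and $\zeta_C(\xi,0)=-\frac12+\frac14$, with sum $-\frac13$. The totally positive elements of trace one in $\mathfrak d^{-1}$ are $\nu=(\sqrt3+t)/(2\sqrt3)$ for $t=0,\pm1$. For $t=\pm1$, each of the four vectors $v=\pm1,\pm(1+\sqrt3)$ contributes $-1$. For $t=0$, the contributions of $v=\pm1$ and $v=\pm\sqrt3$ cancel. The total is $-8$.

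\end{document}
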